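# The Logic of "After" in Minkowski Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1980 Goldblatt asked for an axiomatisation of the modal logic of the irreflexive causal relation, "after", on Minkowski spacetime of each dimension. We show that there is no finite axiomatisation in any dimension, and that there is one as soon as the slower-than-light modality is added to the language. The logic turns out to be the same for every number $n\ge2$ of space dimensions, and it is PSPACE-complete. Goldblatt also asked what happens when the coordinates are integers. For one space dimension we show that the logic is then not recursively enumerable, even if the relation is made reflexive. The main tool in the integer setting is the *cloud*, which Marcinkowski and Michaliszyn introduced for the logic of subintervals.

## 1 Introduction

Temporal logic usually assumes that events lie on a single line of time. In special relativity they are only partially ordered. An event $y$ is *after* an event $x$ if $y\ne x$ and a signal no faster than light can travel from $x$ to $y$. It is *chronologically after* $x$ if a signal slower than light suffices. Each of these relations, and each of their reflexive closures, gives a meaning to the modality "at some future event".

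Goldblatt [3] proved that both reflexive relations have the logic S4.2 in every dimension (see also Shehtman [16]). He noticed that "after" behaves differently, since some formula is satisfiable with two space dimensions but not with one. He left two problems: to axiomatise the logics of the irreflexive relations in the various dimensions, and to analyse spacetime with integer coordinates.

The chronological half of the first problem was solved by Shapirovsky and Shehtman [14]. That logic is finitely axiomatisable, independent of the dimension, and PSPACE-complete [13]. For "after", the main results concern one space dimension. There the temporal logic, with both past and future operators, is PSPACE-complete [5] and has been axiomatised [6]. On the second problem, Phillips separated the logics of discrete frames of different dimensions and studied their next-step operators [11, 12].

The modal logic of "after" has remained unknown. Some of its laws were found in [15] and by Lewis and van der Schaaf [7], who record the problem as open in 2026. For two or more space dimensions, Hirsch and McLean [4] observe that it is PSPACE-hard and that they could find no matching upper bound. We know of no earlier decision procedure for those dimensions.

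In this paper we solve the first problem, and give a negative answer to the second in one space dimension. Our starting point for the second is a device of Marcinkowski and Michaliszyn [8]. Their *cloud* is a coloured antichain of intervals such that an interval properly containing one member contains members of every colour. Over a finite order a cloud must consist of all the intervals of one length. It can therefore serve as a ruler, and this makes the logic of subintervals undecidable.

Over the integers our clouds are again rulers, and with enough colours they can be defined without irreflexivity. Over the reals a family of balls with a similar property, which we also call a cloud, acts as a *screen*. An observer outside its members sees all the colours, and so learns nothing about how the members are arranged. We show that such screens can hide all of the geometry except the light rays.

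### 1.1 Main theorems

Let $\mathbb M_n$ be Minkowski spacetime with $n$ space dimensions. We write $\Diamond$ for "after" and $\blacklozenge$ for "chronologically after". Let $L_n$ be the set of $\blacklozenge$-free formulae valid in $\mathbb M_n$. The axioms A1–A8 are listed in Section 2.

**Theorem 1.** *The bimodal logic of $\mathbb M_n$ is axiomatised by A1–A7 if $n\ge2$, and by A1–A8 if $n=1$. In particular $L_2=L_3=L_4=\cdots$. All these logics, bimodal and unimodal, are PSPACE-complete.*

So $L_n$ consists of the $\blacklozenge$-free theorems of a finite system. The auxiliary modality cannot be dispensed with.

**Theorem 2.** *For no $n\ge1$ is $L_n$ finitely axiomatisable as a normal modal logic.*

**Theorem 3.** *The modal logic of the integer points of $\mathbb M_1$ under the reflexive causal order is not recursively enumerable. The same holds for "after".*

Theorem 3 contrasts with the reflexive logic of subintervals, which is decidable over finite orders [10]. We do not settle the integer case for $n\ge2$.

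## 2 Preliminaries

**Spacetime.** The points of $\mathbb M_n$ are the pairs $(x,s)\in\mathbb R^n\times\mathbb R$. We put

$$(x,s)<(x',s')\iff s<s'\text{ and }|x-x'|\le s'-s,$$
$$(x,s)\ll(x',s')\iff |x-x'|<s'-s.$$

**Balls.** A *ball* is a nonempty open Euclidean ball in $\mathbb R^n$. As in [15], we identify a point $(x,s)$ with $s<0$ with the ball of centre $x$ and radius $-s$. Then $U<V$ means $V\subsetneq U$, and $U\ll V$ means $\overline V\subseteq U$. If $V\subsetneq U$, then $\overline V$ contains at most one point of the boundary $\partial U$. For a fixed $\theta\in\partial U$, the balls $V\subseteq U$ with $\theta\in\overline V$ form a chain, with one ball of each radius up to that of $U$.

**Formulae.** Formulae are built from variables by Boolean connectives, $\Diamond$ and $\blacklozenge$. In a frame $(W,<,\ll)$ with a valuation, $\Diamond\psi$ holds at $x$ if $\psi$ holds at some $y$ with $x<y$. The operator $\blacklozenge$ refers to $\ll$ in the same way. We write $\Box$ for $\neg\Diamond\neg$. Points $y,z$ are *comparable* if $y=z$, $y<z$ or $z<y$.

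**Axioms.** Let $C(p,q)$ abbreviate $\Diamond(p\wedge q)\vee\Diamond(p\wedge\Diamond q)\vee\Diamond(q\wedge\Diamond p)$. The following axioms are added to the least normal bimodal logic.

| | Axiom | Frame condition |
|---|---|---|
| A1 | $\Diamond\Diamond p\vee\blacklozenge p\to\Diamond p$ | $<$ is transitive and contains $\ll$ |
| A2 | $\Diamond\blacklozenge p\vee\blacklozenge\Diamond p\to\blacklozenge p$ | if $x<y\ll z$ or $x\ll y<z$, then $x\ll z$ |
| A3 | $\blacklozenge\top$ | every point has a $\ll$-successor |
| A4 | $\blacklozenge p\wedge\blacklozenge q\to\blacklozenge(\blacklozenge p\wedge\blacklozenge q)$ | if $x\ll y,z$, then $x\ll w\ll y,z$ for some $w$ |
| A5 | $\blacklozenge p\wedge\Diamond q\to\Diamond(\blacklozenge p\wedge\Diamond q)$ | if $x\ll y$ and $x<z$, then $x<w<z$ and $w\ll y$ for some $w$ |
| A6 | $\Diamond(\Diamond p\wedge\Diamond q)\to\blacklozenge p\vee\blacklozenge q\vee C(p,q)$ | if $x<y<z_1,z_2$ with $z_1,z_2$ incomparable, then $x\ll z_1$ or $x\ll z_2$ |
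| A7 | $\Diamond\Box p\to\Box\Diamond p$ | if $x<y,z$, then $y,z<w$ for some $w$ |
| A8 | $\bigwedge_{i=1}^3\Diamond p_i\to\bigvee_i\blacklozenge p_i\vee\bigvee_{i<j}C(p_i,p_j)$ | if $x<z_1,z_2,z_3$ with the $z_i$ pairwise incomparable, then $x\ll z_i$ for some $i$ |

A frame is *causal* if it satisfies conditions A1–A7, and *narrow* if it also satisfies A8. The geometric fact expressed by A6 is the one behind the law of "after" studied in [15, 7].

All the axioms are Sahlqvist formulae. By Sahlqvist's theorem [1], a formula consistent with A1–A7 is satisfiable in a causal frame, and a formula consistent with A1–A8 is satisfiable in a narrow causal frame.

**Lemma 1.** *Each $\mathbb M_n$ is causal, and $\mathbb M_1$ is narrow.*

*Proof.* A1 and A2 follow from the triangle inequality, and A3 and A7 are clear. The relation $\ll$ is open. So for A4 we can take $w$ slightly later than $x$ at the same place, and for A5 we can take $w$ close to $x$ on the segment from $x$ to $z$.

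If $x<y<z$ and not $x\ll z$, then equality holds in the triangle inequality, so $z$ lies on the light ray from $x$ through $y$. This gives A6. For A8, only two light rays leave a point of $\mathbb M_1$. ∎

## 3 Proof of Theorem 1

Fix a formula $\varphi$. We extract a finite *certificate* from any model of $\varphi$ on a causal frame. Then we use clouds to turn the certificate into a model on $\mathbb M_n$.

### 3.1 Plans and certificates

Let $\Psi$ be the set of those $\psi$ for which $\Diamond\psi$ or $\blacklozenge\psi$ is a subformula of $\varphi$. Let $\Phi$ consist of the subformulae of $\varphi$ together with $\Diamond\psi$ and $\blacklozenge\psi$ for all $\psi\in\Psi$. For $t\subseteq\Phi$ put

$$F(t)=\{\psi:\Diamond\psi\in t\},\qquad I(t)=\{\psi:\blacklozenge\psi\in t\},\qquad F^+(t)=F(t)\cup(t\cap\Psi).$$

A *type* is a set $t\subseteq\Phi$ that respects the Boolean connectives and has $I(t)\subseteq F(t)$. Its *rank* is $|F(t)|+|I(t)|$. For $J\subseteq\Psi$, a type $t$ is *$J$-plain* if $I(t)=F^+(t)=J$.

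A plan describes the future of a point of type $t$. If the point lies on a light ray leaving an earlier point, then only one of its own rays continues that ray. Its other rays enter the chronological future of the earlier point. The set $J$ below records what is allowed to occur there.

**Definition 1.** Let $t$ be a type and $J\subseteq\Psi$. A *plan* for $(t,J)$ consists of:

- an $I(t)$-plain type $g$;
- for each $\psi\in I(t)$, a type $u_\psi$ with $\psi\in u_\psi$ and $F^+(u_\psi)\subseteq I(t)$;
- at most $|\Psi|$ *rays* $e=(K_e,u_e)$, where $K_e$ is a nonempty set of at most $|\Psi|+1$ types and $u_e$ is a type.

Writing $F_e=I(t)\cup F^+(u_e)\cup\bigcup_{k\in K_e}(k\cap\Psi)$, we require:

- **(P1)** $I(k)=I(t)$ and $F(k)=F_e$ for every $k\in K_e$;
- **(P2)** $I(u_e)\subseteq I(t)$, and either $u_e=g$ or $u_e$ has smaller rank than $t$;
- **(P3)** $F(t)=I(t)\cup\bigcup_eF_e$;
- **(P4)** at most one ray has $F_e\not\subseteq J$. If there is one, it is the *main ray*.

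The *successors* of the plan are the pairs $(u_\psi,I(t))$ and $(u_e,I(t))$.

**Definition 2.** A *certificate* consists of:

- a set $\mathcal N$ of pairs $(t,J)$, containing some $(t_0,\Psi)$ with $\varphi\in t_0$, and for each pair a plan whose successors lie in $\mathcal N$;
- a set $T$ with $T\subseteq I(t)$ for all $(t,J)\in\mathcal N$;
- a nonempty list of $T$-plain types, called *final*, whose union contains $T$.

The certificate is *narrow* if each of its plans has at most two rays.

### 3.2 From a model to a certificate

**Lemma 2.** *If $\varphi$ is satisfiable in a causal frame, then it has a certificate. If the frame is narrow, the certificate can be chosen narrow.*

*Proof.* Let $\varphi$ hold at $x_0$, and restrict the model to $x_0$ and its $<$-successors. Write $\mathrm{tp}(x)$ for the set of formulae of $\Phi$ true at $x$, and abbreviate $F(\mathrm{tp}(x))$ to $F(x)$, and similarly for $I$ and $F^+$. By A1 and A2,

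$$x<y\ \Rightarrow\ F^+(y)\subseteq F(x)\text{ and }I(y)\subseteq I(x),\qquad\quad x\ll y\ \Rightarrow\ F^+(y)\subseteq I(x).\tag{1}$$

Let $\mathcal N$ consist of the pairs $(\mathrm{tp}(y),J)$ such that the points $z>y$ with $F^+(z)\not\subseteq J$ are pairwise comparable. It contains $(\mathrm{tp}(x_0),\Psi)$. By (1) and A6,

$$x<y\ \Rightarrow\ (\mathrm{tp}(y),I(x))\in\mathcal N.\tag{2}$$

Take a pair $(\mathrm{tp}(y),J)\in\mathcal N$, with $y$ as in the definition of $\mathcal N$. We construct a plan for it.

*The types $u_\psi$ and $g$.* For each $\psi\in I(y)$ choose $y_\psi\gg y$ satisfying $\psi$, and let $u_\psi=\mathrm{tp}(y_\psi)$. By A3 and repeated use of A4, there is $v\gg y$ with $v\ll y_\psi$ for all these $\psi$. Then $I(y)\subseteq I(v)\subseteq F^+(v)\subseteq I(y)$. So $g=\mathrm{tp}(v)$ is $I(y)$-plain.

*The beginnings of the rays.* Let $\psi\in F(y)\setminus I(y)$, and let $w_0>y$ satisfy $\psi$. By A5 there are $w_1,w_2,\dots$ with $y<w_{i+1}<w_i$ and $w_{i+1}\ll v$. For $i\ge1$ we have $\psi\in F(w_i)$, and $I(w_i)=I(y)$ by (1). Moreover $F(w_i)\subseteq F^+(w_i)\subseteq F(w_{i+1})$. Since $\Psi$ is finite, one of these points $w$ satisfies

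$$y<w,\qquad I(w)=I(y),\qquad \psi\in F(w)=F^+(w).$$

Among the points obtained in this way, take a minimal set $X$ such that the sets $F(w)$, $w\in X$, cover $F(y)\setminus I(y)$. Then $|X|\le|\Psi|$. By minimality and (1), the members of $X$ are pairwise incomparable. Hence at most one of them has $F(w)\not\subseteq J$. None of them satisfies $y\ll w$, so $|X|\le2$ in a narrow frame.

*The rays.* Each $w\in X$ gives one ray $e$. For every $\chi\in F(w)\setminus I(y)$ choose a witness $z_\chi>w$ satisfying $\chi$. No witness satisfies $y\ll z_\chi$, so the witnesses are pairwise comparable by A6.

Let $K_e$ consist of $\mathrm{tp}(w)$ and the types of the witnesses $z$ with $F(z)=F(w)$ and $I(z)=I(w)$. If no other witness remains, put $u_e=g$. Otherwise let $u_e$ be the type of a least remaining witness. Its rank is smaller than that of $\mathrm{tp}(w)$, and hence smaller than that of $\mathrm{tp}(y)$.

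In both cases every $\chi\in F(w)\setminus I(y)$ belongs to a member of $K_e$ or to $F^+(u_e)$. So $F(w)\subseteq F_e$. The reverse inclusion follows from (1) and the choice of $w$. Thus $F_e=F(w)$, and (P1)–(P4) hold. All successors of the plan lie in $\mathcal N$ by (2).

*The final types.* Choose $z$ with $F(z)$ as small as possible, and put $T=F(z)$. By A1, A3 and A7, every point $x$ has a common successor with $z$. That successor has $F$-set $T$, so $T\subseteq F(x)$. Applied to the point $v$ above, this gives $T\subseteq I(y)$ for every $y$. Consequently the types of the successors of $z$ are $T$-plain, and their union contains $T$. ∎

### 3.3 Building a cloud

Dense families of disjoint regions go back to the completeness proofs in [3, 16, 14]. We need a version that leaves room for balls touching the boundary, since these will carry the light rays. For intervals, the two endpoints receive a comparable special treatment in [2].

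**Definition 3.** Let $B_1,\dots,B_k$ be balls inside a ball $B$, with pairwise disjoint closures, and let $\Gamma$ be a finite set of colours. A *cloud in $B$ around $B_1,\dots,B_k$* is a family of balls, each with a colour from $\Gamma$, such that:

1. every member has its closure in $B$ and at most half the radius of $B$;
2. the members and the balls $B_i$ have pairwise disjoint closures;
3. every ball $U\subseteq B$ that lies neither in a member nor in any $B_i$ contains the closure of a member of each colour.

**Lemma 3.** *Such a cloud always exists.*

*Proof.* Enumerate the pairs $(Q,\gamma)$, where $Q\subseteq B$ is a ball with rational centre and radius and $\gamma\in\Gamma$. Start with $B_1,\dots,B_k$. At stage $(Q,\gamma)$ finitely many balls are present. If their closures do not cover $Q$, add a sufficiently small ball of colour $\gamma$ whose closure lies in the uncovered part of $Q$. Conditions 1 and 2 hold by construction.

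Let $U$ be as in condition 3. The members and the $B_i$ are disjoint open sets, and $U$ is connected. So some $\xi\in U$ lies in none of them. Choose a rational ball $Q$ with $\xi\in Q\subseteq U$.

Suppose that $Q$ was covered at some stage $(Q,\gamma)$. Being connected, it lay in one of finitely many disjoint closed balls. Being open, it lay in the interior of that ball, contrary to the choice of $\xi$. So a member of every colour was added inside $Q$. ∎

### 3.4 Using clouds as screens

**Lemma 4.** *If $\varphi$ has a certificate, then it is satisfiable in $\mathbb M_n$ for every $n\ge2$. If the certificate is narrow, this also holds for $n=1$.*

*Proof.* We build a tree of balls, each carrying a pair from $\mathcal N$. The root is the unit ball and carries $(t_0,\Psi)$. Suppose $B$ carries $(t,J)$. The plan for $(t,J)$ gives $B$ two kinds of children.

- **Ray children.** Choose distinct points $\theta_e\in\partial B$, one for each ray $e$. If $B$ is itself a ray child and has a main ray, assign to that ray the point where $B$ touches the boundary of its parent. Choose balls $B_e\subseteq B$ with $\theta_e\in\overline{B_e}$, with pairwise disjoint closures and at most half the radius of $B$. The ball $B_e$ carries $(u_e,I(t))$.
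- **Cloud children.** These form a cloud in $B$ around the balls $B_e$, with $I(t)$ as the set of colours. A member of colour $\psi$ carries $(u_\psi,I(t))$.

The dimension matters only in the choice of the points $\theta_e$. The boundary $\partial B$ is infinite for $n\ge2$, and has two points for $n=1$.

Siblings are disjoint and radii at least halve in each generation. So every ball $U$ inside the root lies in a smallest ball of the tree, its *host*. Let the host $B$ carry $(t,J)$. We label $U$ with a type $\lambda(U)$ as follows.

- If $U=B$, then $\lambda(U)=t$.
- If $B_e\subsetneq U\subsetneq B$, we say that $U$ *lies on the ray $e$*. This $e$ is unique, because $\theta_e\in\overline U$. We label the balls on $e$ by members of $K_e$, using each member for a dense set of radii.
- Otherwise $\lambda(U)=g$.

In all three cases $I(\lambda(U))=I(t)$. A point $(x,s)$ with $s\ge0$ receives the final type numbered $\lfloor s\rfloor$ modulo the length of the list. The set of labelled points is closed under $<$-successors.

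**Claim.** *Let a ball $B$ of the tree carry $(t,J)$, and let $V\subsetneq B$. Then either $F^+(\lambda(V))\subseteq I(t)$, or $B$ has a ray $e$ with $\theta_e\in\overline V$ and $F^+(\lambda(V))\subseteq F_e$. In particular $F^+(\lambda(V))\subseteq F(t)$.*

We use induction on the number of generations between $B$ and the host of $V$. If the host is $B$, the Claim follows from the plainness of $g$ and from (P1). If $V$ lies in a cloud child of colour $\psi$, the induction hypothesis gives $F^+(\lambda(V))\subseteq F^+(u_\psi)\subseteq I(t)$.

If $V\subseteq B_e$, it gives in the same way $F^+(\lambda(V))\subseteq F^+(u_e)\subseteq F_e$. Suppose $F^+(\lambda(V))\not\subseteq I(t)$. We must show that $\theta_e\in\overline V$, which is clear if $V=B_e$. Otherwise, since $I(u_e)\subseteq I(t)$, the induction hypothesis gives a ray $e'$ of $B_e$ with $\theta_{e'}\in\overline V$ and $F_{e'}\not\subseteq I(t)$. But $B_e$ carries $(u_e,I(t))$. So $e'$ is its main ray, and $\theta_{e'}=\theta_e$. This proves the Claim.

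Next we show, for every labelled point $U$ and every $\psi\in\Psi$, that

$$\begin{aligned}\psi\in I(\lambda(U))&\iff\psi\in\lambda(V)\text{ for some }V\gg U,\\ \psi\in F(\lambda(U))&\iff\psi\in\lambda(V)\text{ for some }V>U.\end{aligned}\tag{3}$$

If $U$ has time $s\ge0$, all four conditions say that $\psi\in T$. So let $U$ be a ball whose host $B$ carries $(t,J)$.

*From right to left.* Successors with time $s\ge0$ contribute only formulae of $T\subseteq I(t)$. Let $V\subsetneq U$ be a ball with $\psi\in\lambda(V)$. If $\psi\in I(t)$, there is nothing to prove. Otherwise the Claim gives a ray $e$ with $\theta_e\in\overline V$ and $\psi\in F_e$. As $\theta_e\notin U$, we do not have $U\ll V$. Also $\theta_e\in\overline U$ and $U\not\subseteq B_e$, so $U$ is $B$ or lies on $e$. In both cases $\psi\in F_e\subseteq F(\lambda(U))$.

*From left to right.* If $\psi\in I(t)$, then $U$ contains the closure of a cloud child of colour $\psi$, and that child is a witness. For $\psi\in F(\lambda(U))\setminus I(t)$ we use induction on the rank of $t$. Here $U$ is $B$ or lies on a ray, so there is a ray $e$ with $B_e\subsetneq U$ and $\psi\in F_e$.

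If $\psi$ belongs to some $k\in K_e$, a ball strictly between $B_e$ and $U$ has label $k$. Otherwise $\psi\in F^+(u_e)$. Then $u_e\ne g$, so $u_e$ has smaller rank than $t$. Either $B_e$ is a witness, or it contains one by the induction hypothesis. This proves (3).

Make each variable true at the points whose labels contain it. By (3) and induction on formulae, a formula of $\Phi$ holds at a labelled point exactly when it belongs to the label. So $\varphi$ holds at the root. ∎

### 3.5 Completeness and complexity

The axioms are sound by Lemma 1. They are complete by Sahlqvist's theorem and Lemmas 2 and 4. The three lemmas also show that $\varphi$ is satisfiable in $\mathbb M_n$ exactly when it has a certificate, which must be narrow if $n=1$.

An alternating machine can test this. It guesses $t_0$, $T$ and at most $|\Psi|+1$ final types, and starts at $(t_0,\Psi)$. At a pair $(t,J)$ it checks that $T\subseteq I(t)$ and guesses a plan, with at most two rays if $n=1$. It then branches universally to those successors whose types are not $I(t)$-plain.

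The omitted successors need no check. Each has a plan with the same $g$, the same types $u_\psi$ and no rays, and this plan has no new successors. So the machine accepts exactly when a certificate exists.

The rank falls at every step. For $u_e$ this is (P2). For $u_\psi$ we have
$$I(u_\psi)\subseteq F(u_\psi)\subseteq F^+(u_\psi)\subseteq I(t)\subseteq F(t),$$
so equal ranks would make $u_\psi$ an $I(t)$-plain type. The machine therefore runs in polynomial time, and satisfiability is in PSPACE. The matching lower bound, already for $L_n$, comes from the reflexive case [13, 4]. Theorem 1 is proved.

## 4 Proof of Theorem 2

We construct finite frames in which an obligation to stay on a light ray is passed along an arbitrarily long chain, and cannot be met at its end. A short formula is unable to follow the obligation that far.

### 4.1 The ladders

For $m\ge4$, consider the partial order on the points $a_0,\dots,a_m,b_0,\dots,b_m,d,f,f',\omega$ generated by the following relations, for all indices in range:

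$$a_i\le a_{i+1},\qquad b_i\le b_{i+1},\qquad a_i\le b_i,\qquad b_i\le a_{i+3},$$
$$d\le b_0,\qquad a_m\le f,f',\qquad b_m,f,f'\le\omega.$$

Thus $a_i\le b_j$ exactly when $j\ge i$, and $b_i\le a_j$ exactly when $j\ge i+3$. The *ladder* $\mathcal L_m=(W,R)$ is this reflexive order with an additional irreflexive root $r$ that sees all the other points.

Take a variable $p_v$ for each $v\in W$. Let $\delta$ say that exactly one $p_v$ holds, that $p_v\to\Diamond p_{v'}$ whenever $vRv'$, and that $p_v\to\neg\Diamond p_{v'}$ for all other pairs. The usual Jankov–Fine formula $\chi_m=p_r\wedge\delta\wedge\Box\delta$ is satisfiable in $\mathcal L_m$.

**Lemma 5.** *The formula $\chi_m$ is not satisfiable in any causal frame.*

*Proof.* Suppose it holds at $o$. Then $o$ and its successors have labels in $W$. Points with incomparable labels are incomparable, and no successor of $o$ has label $r$. Say that a point *misses* $v$ if none of its $\ll$-successors has label $v$. By A2, this property passes to $<$-successors. We show that for every $i<m$ some point $y_i$ has label $a_i$ and misses $a_{i+1}$.

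The point $o$ misses $a_1$. Otherwise A5 would give a successor of $o$ that sees both labels $a_1$ and $d$, whereas only $r$ sees both in the ladder. So any successor of $o$ labelled $a_0$ serves as $y_0$.

Suppose we have $y_i$, with $i\le m-2$. Choose $y'>y_i$ labelled $a_i$, and then $z,z'>y'$ labelled $a_{i+1}$ and $b_i$ respectively. These two points are incomparable, so A6 gives $y_i\ll z'$.

If $y_i$ did not miss $a_{i+2}$, then A4 would give $w\gg y_i$ that sees both labels $b_i$ and $a_{i+2}$. The only possible label of $w$ is $a_i$. Then $w$ sees a point labelled $a_{i+1}$, which contradicts the choice of $y_i$. So $y_i$ misses $a_{i+2}$, and we take $y_{i+1}=z$.

Finally choose $y_{m-1}<y<y'$, with $y$ and $y'$ labelled $a_m$. The point $y$ misses $a_m$. The point $y'$ sees three pairwise incomparable points labelled $b_m$, $f$ and $f'$. By A6, at least two of them are $\ll$-successors of $y$. By A4, some $w\gg y$ sees both. The label of $w$ must be $a_m$, a contradiction. ∎

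### 4.2 Short formulae

**Lemma 6.** *Let $\varphi$ be $\blacklozenge$-free, let $\Psi$ be as in Section 3.1, and let $m\ge3|\Psi|+4$. If $\varphi$ is satisfiable in $\mathcal L_m$, then it is satisfiable in every $\mathbb M_n$.*

*Proof.* Fix a valuation satisfying $\varphi$, and let $F(v)$ be the set of $\psi\in\Psi$ with $\Diamond\psi$ true at $v$. The chain
$$F(a_1)\supseteq F(a_4)\supseteq\dots\supseteq F(a_{3|\Psi|+4})$$
has $|\Psi|+2$ terms. So $F(a_i)=F(a_{i+3})$ for some $i\ge1$, and then $F(b_i)=F(a_i)$.

Put $x<y$ if $xRy$, or if $xRb_i$ and $a_iRy$. This relation is transitive. Replacing $R$ by $<$ preserves the truth of the subformulae of $\varphi$, by induction. Indeed, if $(x,y)$ is a new pair and $\psi\in\Psi$ holds at $y$, then $\psi\in F(a_i)=F(b_i)\subseteq F(x)$.

Define $\gamma(r)=\gamma(d)=b_0$, $\gamma(a_j)=b_j$ for $j<i$, and $\gamma(x)=x$ for all other points. Put $x\ll y$ if $\gamma(x)<y$. We always have $x<\gamma(x)$ and $\gamma(\gamma(x))=\gamma(x)$. Since $b_j<a_i$ for $j\le i$, a successor $y$ of $x$ can fail to satisfy $x\ll y$ only in these cases:

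- $x=a_j$ and $y=a_k$, with $j\le k<i$;
- $x=y=d$;
- $x=r$ and $y\in\{d,a_0,\dots,a_{i-1}\}$.

In each of these cases $\gamma(x)<\gamma(y)$. The same holds when $x\ll y$. Hence it holds whenever $x<y$, and A1–A3 follow.

For A4 take $w=\gamma(x)$. For A5 take $w=x$ if $x\ne r$. If $x=r$, take $w=d$ when $z=d$, and $w=a_0$ otherwise. For A7 take $w=\omega$.

The exceptional successors of any point are covered by two chains, which gives A8. They form a single chain unless the point is $r$. The only successor of $r$ that sees $d$ is $d$ itself, and every other successor of $d$ is a $\ll$-successor of $r$. This gives A6.

So $\varphi$ is satisfiable in a narrow causal frame, and Lemmas 2 and 4 apply. ∎

Suppose now that $L_n$ has finitely many axioms, with conjunction $\alpha$. Applied to $\neg\alpha$, Lemma 6 shows that $\alpha$ is valid in $\mathcal L_m$ for large $m$. Hence all of $L_n$ is valid in $\mathcal L_m$. But $\neg\chi_m\in L_n$ by Lemmas 1 and 5, and $\chi_m$ is satisfiable in $\mathcal L_m$. This contradiction proves Theorem 2.

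## 5 Proof of Theorem 3

In this section the frame is $\mathbb Z^2$, with $(x,s)\le(x',s')$ when $|x-x'|\le s'-s$. The operators $\Diamond$ and $\Box$ now refer to this reflexive order. It is enough to treat this case, because the reflexive diamond is definable from the irreflexive one.

We evaluate formulae at $(0,0)$ and consider only the points it sees. *Row $m$* consists of the points $(x,m)$ with $|x|\le m$. Every point has three immediate successors, all in the next row.

From a two-counter machine $A$ we compute a formula that is satisfiable exactly when $A$ halts from empty counters. This suffices, since the non-halting machines are not recursively enumerable [9].

### 5.1 Computations as words

The encoding in this subsection follows [8]. A *record* is a word divided into blocks $B_0,\dots,B_\ell$. The first position of each block carries a state of $A$. For $j=1,2$, each block has exactly one position marked *counter $j$*, and each block except $B_0$ has exactly one position marked *shadow $j$*. Marks may coincide. The *offset* of a position is its distance from the first position of its block. We require:

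- $B_0$ has the initial state and both counters at offset 0, and $B_\ell$ has a halting state.
- For $h<\ell$, the state of $B_h$ and the set of its counters at offset 0 select an instruction of $A$, and $B_{h+1}$ has the resulting state.
- If this instruction adds $\varepsilon\in\{-1,0,1\}$ to counter $j$, then in $B_{h+1}$ the offset of counter $j$ is that of shadow $j$ plus $\varepsilon$.

For each $h<\ell$ there are three *spans*. One goes from the first position of $B_h$ to the first position of $B_{h+1}$, and has *sort* $(0,h\bmod3)$. For $j=1,2$, one goes from counter $j$ in $B_h$ to shadow $j$ in $B_{h+1}$, and has sort $(j,h\bmod3)$. The *length* of a span is the distance between its ends.

If all spans have the same length, each shadow has the offset of the preceding counter, so the record describes a halting computation. Conversely, a halting computation gives a record with all spans of length $N$, for every sufficiently large $N$. Its last block can be lengthened at will.

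Annotate each position with the sorts of the spans that begin there, that end there, and that have it strictly inside. The annotated records form a regular language. We also write at each position the transition taken by a finite automaton for this language, and we flag the two end positions.

This gives an alphabet $\Sigma$, a relation $H\subseteq\Sigma^2$, and sets of *first* and *last* letters. The annotated records are exactly the $H$-paths from a first letter to a last letter. First letters have no $H$-predecessors, and last letters have no $H$-successors.

Call $S\subseteq\Sigma$ *acceptable* if, for every sort, both of the following hold:

- $S$ does not include both a letter beginning a span of that sort and a letter ending one;
- some letter of $S$ is not strictly inside a span of that sort.

**Lemma 7.** *In a record with at least $N$ positions, all spans have length $N$ if and only if the letters of every factor of length $N$ form an acceptable set.*

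*Proof.* A span shorter than $N$ has both ends in such a factor. A span longer than $N$ has such a factor strictly inside it. Conversely, let all spans have length $N$. Then neither situation occurs. Also, two spans of one sort are separated by a whole block of $N$ positions, so no factor of length $N$ meets both. ∎

### 5.2 Building a cloud without irreflexivity

Take five colours $c_i$, $i\in\mathbb Z_5$. For $S\subseteq\mathbb Z_5$ let
$$\mathrm{sees}_c(S)=\bigwedge_{i\in S}\Diamond c_i\wedge\bigwedge_{i\notin S}\neg\Diamond c_i.$$
An *arc* is a set $\{i,i+1,i+2\}\subseteq\mathbb Z_5$. Let $\mathrm{Cloud}(c)$ be the conjunction of:

- **(C1)** $\Box(c_i\to\neg\Diamond c_j)$, for $i\ne j$;
- **(C2)** $\Box\big(\bigvee_ic_i\ \vee\ \mathrm{sees}_c(\emptyset)\ \vee\ \mathrm{sees}_c(\mathbb Z_5)\ \vee\ \bigvee_{S\text{ an arc}}\mathrm{sees}_c(S)\big)$;
- **(C3)** $\mathrm{sees}_c(\mathbb Z_5)$.

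So a coloured point sees only its own colour, and an uncoloured point that sees one colour sees at least three. The formula holds if a single row $m\ge2$ is coloured cyclically and nothing else is coloured.

**Lemma 8.** *If $\mathrm{Cloud}(c)$ holds at $(0,0)$, then some row $m\ge2$ is entirely coloured. Possibly after reflecting the space axis, its colours increase by 1 modulo 5 from left to right.*

*Proof.* Let $D$ be the set of points that see at least two colours. We first show that $D$ is finite. In the coordinates $u=s-x$ and $v=s+x$ our points lie in $\mathbb N^2$, and the order is coordinatewise. By Dickson's lemma there are finitely many minimal coloured points. Let $M$ bound their coordinates.

Suppose a point $P$ with $u(P)\ge M$ sees coloured points $Q$ and $Q'$, where $v(Q)\le v(Q')$. A minimal coloured point $Q_0\le Q$ also satisfies $Q_0\le Q'$. By (C1), $Q$ and $Q'$ have the same colour. So $P\notin D$. The case $v(P)\ge M$ is symmetric, and $D$ is finite.

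Let $m-1$ be the last row that meets $D$. A point of $D$ in this row is uncoloured and sees at least three colours. Each of its three immediate successors sees at most one. So they see three different colours, and by (C2) they are themselves coloured.

The neighbours of our point in row $m-1$ see two of these successors, so they also belong to $D$. Hence the whole of row $m-1$ lies in $D$. Thus row $m$ is entirely coloured, and any three consecutive colours in it form an arc. By (C1), an earlier point sees exactly the colours that it sees in row $m$. So $m\ge2$ by (C3).

By (C2), applied in row $m-2$, any five consecutive points of row $m$ carry three colours or five. Suppose some five carry three. A neighbouring group of five shares four points with them, so it has at most four colours, and hence the same three. This spreads to the whole row and contradicts (C3).

So any five consecutive colours are distinct. Their three successive arcs differ by shifts of $\pm1$, and the two shifts have the same sign because the arcs cover $\mathbb Z_5$. The five colours therefore read $i,i+1,\dots,i+4$, or the reverse. Overlapping groups of five have the same direction. ∎

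### 5.3 Using clouds as rulers

We take two clouds. The cloud $c$ holds a record, and the cloud $p$ measures it. We treat the letters of $\Sigma$ as variables and define $\mathrm{sees}_\Sigma(S)$, for $S\subseteq\Sigma$, in the same way as $\mathrm{sees}_c$. Let $\Theta$ be the conjunction of $\mathrm{Cloud}(c)$, $\mathrm{Cloud}(p)$ and the following formulae:

1. $\Box\big(\bigvee_ic_i\leftrightarrow\bigvee\Sigma\big)$, and $\Box(a\to\neg\Diamond b)$ for distinct $a,b\in\Sigma$;
2. $\Diamond\bigvee\{a:a\text{ first}\}\ \wedge\ \Diamond\bigvee\{a:a\text{ last}\}$;
3. $\Box\big(\Diamond(c_i\wedge a)\wedge\Diamond(c_{i+1}\wedge b)\to\mathrm{sees}_c(\mathbb Z_5)\big)$, for all $i$ and all $(a,b)\notin H$;
4. $\Box\big(\bigvee_ip_i\to\mathrm{sees}_c(\mathbb Z_5)\wedge\bigvee_{S\text{ acceptable}}\mathrm{sees}_\Sigma(S)\big)$.

Suppose $\Theta$ holds at $(0,0)$. Lemma 8 gives a row $m$ for $c$ and a row $k$ for $p$. Orient the space axis so that the colours $c_i$ increase. By formula 1, row $m$ spells a word $w\in\Sigma^{2m+1}$, and an earlier point sees exactly the letters that it sees in this row.

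Points of row $m-1$ see only three colours of $c$. So formula 3 makes $w$ an $H$-path, and formula 2 makes it a record. By formula 4 we have $m-k\ge2$. The points of row $k$ see precisely the factors of $w$ of length $N=2(m-k)+1$, and the letters of each form an acceptable set. By Lemma 7 all spans have length $N$, so $A$ halts.

Conversely, suppose $A$ halts. Choose a record whose spans all have the same odd length $N\ge5$. Lengthen its last block so that the record has $2m+1\ge N+4$ positions. Write it in row $m$ and colour this row cyclically with the $c_i$. Colour row $k=m-(N-1)/2\ge2$ cyclically with the $p_i$. Make the variables false everywhere else. Both cloud formulae and formulae 1–3 hold by construction, and formula 4 holds by Lemma 7. So $\Theta$ is satisfiable, and Theorem 3 is proved.
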